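# Exact ballistic energy spreading under noncommuting localized constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ballistic limit of the energy dynamical structure factor in the quantum Volterra model, an integrable chain whose Hilbert space is fragmented by noncommuting localized constraints. Previous work on this model gave its second moment at infinite temperature. We obtain the entire scaling function at every temperature and prove that it is the same in all fragments. It agrees with generalized hydrodynamics for three quasiparticle species, and it is elementary at infinite temperature. The derivation starts from the Heisenberg dynamics and assumes neither the string hypothesis nor the completeness of a family of charges. It relies on an auxiliary impurity that unitary gates move along the chain. Near special values of its spectral parameter the impurity acquires a single slow mode, whose velocity is that of a quasiparticle.

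## I. Introduction

The spreading of energy in an isolated many-body system is governed by its conservation laws. Extensive charges, such as those of an integrable chain, allow ballistic transport. Strictly localized charges split the Hilbert space into disconnected fragments, between which transport may differ. The quantum Volterra model [1] has both kinds.

Nesturov, Takács, and Zadnik [2] recently mapped each fragment of this model onto a three-state Potts chain. They computed the infinite-temperature energy Drude weight, $D_V=4/3$, and argued from the Bethe ansatz and numerical data that transport is independent of the fragment. Chiba and Hamazaki [3] found identical copies of one Hamiltonian in the fragments of related Pauli-string models. Thermal Drude weights of three-state chains were also studied in Refs. [4,5]. The Drude weight is, however, only the second moment of the structure factor. At infinite temperature it reduces to a local trace, because the total energy current is conserved. This shortcut does not give the shape of the spreading profile.

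Generalized hydrodynamics [6] predicts that shape through a formula of Doyon and Spohn [7]. Mazza *et al.* [8] developed the hydrodynamics of the Potts chain from its thermodynamic Bethe ansatz [9], assuming local equilibration and the existence of a complete set of charges. Several ingredients of the theory have been established, among them the mean currents in Bethe states of spin chains [10] and a projection theorem onto the abstract space of all extensive charges [11]. Neither evaluates the correlation function. For the classical Toda lattice, two-point functions were recently obtained by Aggarwal and Nicoletti [12].

In this work we prove the hydrodynamic formula for the energy structure factor of the quantum Volterra model, at every temperature and in every fragment. It yields all ballistic moments and, at infinite temperature, the position of the front in closed form. Our tools include the fusion hierarchy [13] and the associated quasilocal charges [14]. We regard the auxiliary space as a moving *carrier*, as in box-ball systems [15] and quantum Markov scattering [16]. The new step is to extract a closed equation of motion from a carrier that is about to split into two.

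Section II introduces the model and removes the dependence on the fragment. Section III states the result. Section IV constructs the carriers and their charges, and Section V completes the proof.

## II. Quantum Volterra model

Consider a ring of $2L$ three-state sites with clock operators obeying $u_nv_n=q\,v_nu_n$ and $u_n^3=v_n^3=1$, where $q=e^{2\pi i/3}$. The Hamiltonian is

$$
H=\sum_n h_{n-1,n},\qquad h_{n-1,n}=-\frac{w_n+w_n^{-1}}{\sqrt3},\qquad w_n=u_{n-1}v_{n-1}u_nv_n^{-1}. \tag{1}
$$

Neighboring generators obey $w_{n-1}w_n=q^2w_nw_{n-1}$, and all others commute. The constraints $\tilde w_n=u_{n-1}v_{n-1}^{-1}u_nv_n$ commute with every $w_m$. A fragment is a joint eigenspace of the $\tilde w_{2n}$, and we denote its projector by $\mathcal P_{\boldsymbol s}$.

### A. Fragments at finite temperature

We call an operator *rapidly localized* if its norm distance from the operators supported on $[-m,m]$ decays faster than any exponential in $m$. We use two standard facts about chains.

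**(G1)** [17] Let $H_0$ be a sum of uniformly bounded terms of bounded range, and let $X$ be local. For every complex $\beta$, the operator $e^{-\beta(H_0+X)}e^{\beta H_0}$ has a rapidly localized infinite-volume limit, which is entire in $X$ and insensitive to distant terms of $H_0$. Conjugation by $e^{\beta H_0}$ preserves rapid localization. These estimates use only that operators with disjoint supports commute, and they are uniform for bounded $X$.

**(G2)** [17,18] For real $\beta$, the Gibbs states of $H$ on finite intervals satisfy $|\langle ab\rangle-\langle a\rangle\langle b\rangle|\le C\|a\|\|b\|e^{-c\,d}$ whenever $a$ lies a distance $d$ to the left of $b$. The constants do not depend on the interval or on the supports. The states converge as either endpoint is sent to infinity.

Let $\omega$ be the Gibbs state of the infinite chain. Since $\mathcal P_{\boldsymbol s}$ commutes with all $w_n$, the fragment state proportional to $\mathcal P_{\boldsymbol s}e^{-\beta H}$ satisfies the Kubo–Martin–Schwinger (KMS) condition on the algebra that they generate. By (G1), so does any limit point of such states as $L\to\infty$, for any sequence of labels $\boldsymbol s$.

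An even number of consecutive $w_n$ generates a full matrix algebra, whose interaction with the remaining generators is bounded uniformly in its size. Under these conditions the KMS state is unique [19]. Every limit point therefore equals $\omega$ on this algebra. It follows that the connected energy correlator converges, uniformly over fragments and without any restriction on $L$, to

$$
S(n,t)=\omega\big(h_{n-1,n}(t)\,h_{-1,0}\big)-\omega(h_{-1,0})^2. \tag{2}
$$

It remains to analyze this one function.

### B. Temperley–Lieb structure

The operators $e_n=1/\sqrt3-h_{n-1,n}$ satisfy $e_n^2=\sqrt3\,e_n$ and $e_ne_{n\pm1}e_n=e_n$. The normalized trace is the Markov trace on the algebra they generate. This algebra is therefore that of a chain of $SU(2)_4$ anyons, whose standard properties [20] we now list. Set $\gamma=\pi/6$ and $p=e^{i\gamma}$.

There are five simple objects $V_0,\dots,V_4$, with dimensions $d_j=1,\sqrt3,2,\sqrt3,1$. Each site carries $V=V_1$. The product $V_j\otimes V_{j'}$ contains $V_l$ once for $l=|j-j'|,|j-j'|+2,\dots,\min(j+j',8-j-j')$. There is a positive trace with $\operatorname{Tr}1_{V_j}=d_j$, together with compatible left and right partial traces.

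The braiding $R_{K,K'}:K\otimes K'\to K'\otimes K$ is unitary, obeys the braid relations, and intertwines all operators on $K$ and on $K'$. On two sites, $R_{V,V}=p^{-1/2}(p-e)$. The double braiding

$$
D_K=p\,R_{V,K}R_{K,V} \tag{3}
$$

has eigenvalue $p^{\pm(l+1)}$ on $V_{l\pm1}\subset V_l\otimes V$, for each summand $V_l$ of $K$. From now on, all operators belong to this anyon chain.

## III. Energy transport

### A. Scaling function at any temperature

Define

$$
\mathsf s(\lambda)=\frac{3}{2\pi\cosh3\lambda},\qquad \varepsilon=2\pi\mathsf s,
$$

and let $*$ denote convolution. The thermodynamic Bethe ansatz equations are

$$
\log Y_j=-\beta\varepsilon\,\delta_{j1}+\mathsf s*\log\big[(1+Y_{j-1})(1+Y_{j+1})\big],\qquad j=1,2,3, \tag{4}
$$

with $Y_0=Y_4=0$. With the occupations $\vartheta_j=1/(1+Y_j)$, the dressing of a bounded function $f$ is defined by

$$
f_j^{\rm dr}=f\,\delta_{j1}+\mathsf s*\sum_{j'=j\pm1}(1-\vartheta_{j'})f^{\rm dr}_{j'}, \tag{5}
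$$

where $j'$ is restricted to $1,2,3$.

Since $\int\mathsf s=1/2$, Eq. (4) is a contraction on bounded sets of functions $\log Y_j$. It thus has at most one bounded solution, and we construct one in Sec. V A. Equation (5) is a contraction in both $L^\infty$ and $L^1$. In particular, $\varepsilon_j^{\rm dr}$ is positive, bounded, and integrable. We set

$$
v_j^{\rm eff}=-\frac{(\varepsilon')_j^{\rm dr}}{\varepsilon_j^{\rm dr}},\qquad
W_j=\frac1{2\pi}\,\vartheta_j(1-\vartheta_j)\,(\varepsilon_j^{\rm dr})^3. \tag{6}
$$

**Theorem.** *For every real $\beta$ and every locally Lipschitz function $f$ of at most polynomial growth,*

$$
\boxed{\;\lim_{t\to\infty}\sum_{n\in\mathbb Z}f(n/t)\,S(n,t)=\sum_{j=1}^3\int_{\mathbb R}d\lambda\;W_j(\lambda)\,f\big(v_j^{\rm eff}(\lambda)\big).\;} \tag{7}
$$

By Sec. II A, this holds in every fragment, with $L\to\infty$ taken first. The choice $f(x)=x^2$ gives the Drude weight at any temperature.

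### B. Infinite temperature

Introduce

$$
a_m(z)=\frac{\sin m\gamma}{2(\cosh z-\cos m\gamma)},\qquad m=1,\dots,6.
$$

The Fourier transforms of $a_m$ and $\mathsf s$ are $\pi\sinh[(\pi-m\gamma)k]/\sinh\pi k$ and $1/(2\cosh\gamma k)$. Hence

$$
a_1=\pi\mathsf s+\mathsf s*a_2,\qquad a_m=\mathsf s*(a_{m-1}+a_{m+1}),\quad 2\le m\le5. \tag{8}
$$

At $\beta=0$, Eq. (4) is solved by $Y=(2,3,2)$. Equation (8) then shows that

$$
\varepsilon^{\rm dr}=\big(2a_1-a_3,\ \tfrac43(a_2-a_4),\ a_3-2a_5\big).
$$

Dressing now commutes with differentiation, and we find

$$
v_j^{\rm eff}=\frac{\Delta_j'}{\Delta_j},\qquad W_j=\frac{1+\delta_{j2}}{\sqrt3\,\pi\,\Delta_j^3}, \tag{9}
$$

where

$$
\Delta_{1,3}=2\cosh\lambda\,(2\cosh\lambda\mp\sqrt3),\qquad \Delta_2=4\cosh^2\lambda-1.
$$

The velocities of species 2 and 3 are smaller than $2$ in modulus. The front of the profile is set by the maximum of $v_1^{\rm eff}$. It occurs where $x=\sqrt3\cosh\lambda$ is the real root of $2x^3-8x^2+12x-9$, which gives $v_{\max}\approx2.55$.

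For $f(x)=|x|$ the integrand in Eq. (7) is a total derivative on each half-line. Therefore

$$
\lim_{t\to\infty}\frac1t\sum_n|n|\,S(n,t)=\frac23\sum_jW_j(0)=\frac{355}{81\sqrt3\,\pi}. \tag{10}
$$

By the continuity equation, this is the growth rate of the variance of the time-integrated energy current through one site.

## IV. Carriers and their charges

### A. Gates and conservation laws

A carrier is an object $K$ with a smooth family of invertible gates $G(\lambda):K\otimes V\to V\otimes K$, subject to Eq. (11) below. We insert $K$ between sites $0$ and $1$, and denote by $\mathcal B$ the norm-closed operator algebra of the enlarged chain.

For $X\in\mathcal B$, let $\Theta X=G^{-1}XG$, where on the right $X$ is translated so that the carrier lies between sites $1$ and $2$. This is an automorphism of $\mathcal B$. It shifts by one site any operator supported on the sites $n\ge1$, or on the sites $n\le-1$. We require the Sutherland relation

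$$
\Theta^2h_{-1,0}=h_{1,2}+F-\Theta F,\qquad F=iG^{-1}\partial_\lambda G. \tag{11}
$$

It implies that the impurity Hamiltonian

$$
H^K=\sum_{n\ne0}h_{n,n+1}+h^K,\qquad h^K=\Theta h_{-1,0}+F,
$$

satisfies $\Theta H^K=H^K$. Differentiating this identity and using $(\partial_\lambda\Theta)X=-i[\Theta X,F]$ gives the continuity equation

$$
i[H^K,F]=J-\Theta J,\qquad J=-\partial_\lambda h^K. \tag{12}
$$

The elementary carriers $V_j(z)$ have gates

$$
G_j(z)=\frac{R_{V,V_j}^{-1}\,(1-e^zD_{V_j})}{\nu_j(z)},\qquad \nu_j^2=1-c_je^z+e^{2z},\qquad c_j=2\cos(j+1)\gamma. \tag{13}
$$

Here $z=\lambda+iy$, with $|y|\le\gamma$ for $j=1,2,3$ and $y=0$ for $j=0,4$. The gate is unitary for real $z$.

To verify Eq. (11), drop the scalar $\nu_j$ and write $G=U-e^zO$, with $U=R^{-1}_{V,K}$ and $O=pR_{K,V}$. Let $X\circ Y=(1\otimes X)(Y\otimes1)$ denote the passage through two sites. The products $U\circ U$ and $O\circ O$ intertwine $e$. For $X=O\circ U$ and $Y=U\circ O$, the braid relations give

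$$
(p-e)X=Y(p-e),\qquad X(p^{-1}-e)=(p^{-1}-e)Y.
$$

Since $p-p^{-1}=i$, these imply $[e,X+Y]=i(X-Y)$. Thus $[e,G\circ G]=i(G'\circ G-G\circ G')$, which is Eq. (11).

By the Leibniz rule, a tensor product of carriers, with gate $(G_1\otimes1)(1\otimes G_2)$, is again a carrier. So is any diagonal block of a block-triangular carrier.

For $V_j(z)$, the density $F$ equals $\pm a_{j+1}(z)$ on $V_{j\pm1}\subset V_j\otimes V$. It is therefore a scalar for $j=0$ and $j=4$. For $V_1(0)$ the gate is proportional to the identity, so that $\Theta F=h_{1,2}$ up to a constant. The family thus contains the energy density.

### B. Pairs of carriers

Consider $K=V_j(z)\otimes V_{j'}(z')$, where $j=j'\in\{1,2,3\}$ or $|j-j'|=2$. Put $x=e^z$ and $x'=e^{z'}$. Moving the braidings to the left, we can write the gate as

$$
G=\frac{R_{V,K}^{-1}M}{\nu_j(z)\nu_{j'}(z')},\qquad M=(1-xA)(1-x'B).
$$

Here $B=1\otimes D_{V_{j'}}$, and $A$ is a unitary conjugate of $D_{V_j}$. They obey

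$$
A+A^{-1}=c_j,\qquad B+B^{-1}=c_{j'},\qquad AB=pD_K. \tag{14}
$$

Operators on $K\otimes V$ decompose into blocks of size one or two. A block is labeled by the total charge $s$, and its rows by the summands $V_l$ of $K$ with $l=s\mp1$. In this basis $AB$ is diagonal, with entries $\zeta_l=p^{\pm(s+1)}$. Equation (14) gives $A=AB(c_{j'}-B)$ and $B=(c_j-A)AB$. Solving for the matrix elements, we obtain

$$
\begin{aligned}
M_{ll}&=1+xx'\zeta_l-\frac{\zeta_l(xc_j+x'c_{j'})-(xc_{j'}+x'c_j)}{\zeta_l-\zeta_l^{-1}},\\
M_{ll'}&=-A_{ll'}\,(x-x'\zeta_{l'}),\qquad l\ne l'.
\end{aligned} \tag{15}
$$

Up to exchanging $j$ and $j'$, blocks of size two occur for

$$
(j,j';s)=(1,1;1),\ (2,2;1),\ (2,2;3),\ (3,3;1),\ (3,1;3).
$$

In none of these cases is $s+1\equiv\pm(j+1)\pm(j'+1)$ modulo $12$, so $A$ cannot be diagonal. It follows that $A,B\in SU(2)$, that $A_{ll'}\ne0$, and that $\det M=\nu_j(z)^2\nu_{j'}(z')^2$.

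A *gauge transformation* conjugates the gate by an invertible operator on $K$, and so rescales the off-diagonal entries of $M$. Two carriers with the same summands are gauge equivalent if they have the same diagonal entries and the same nonzero products $M_{ll'}M_{l'l}$. By Eq. (15), these data are fixed by the four quantities

$$
xx',\qquad xc_j+x'c_{j'},\qquad xc_{j'}+x'c_j,\qquad \nu_j^2\nu_{j'}^2. \tag{16}
$$

The required gauge depends only on $z-z'$. We draw three conclusions.

*Exchange.* The quantities (16) are symmetric in the two factors. The factors can therefore be exchanged by a gauge transformation whenever the off-diagonal entries are nonzero.

*Unitarity.* For $j=1,2,3$, define

$$
K_j(z)=V_j(z)\otimes V_j(\bar z),\qquad |y|\le\gamma.
$$

In a block of size two, the diagonal entries are complex conjugates. The off-diagonal ones are $\alpha e^\lambda\sin(\phi+y)$ and $-\bar\alpha e^\lambda\sin(\phi-y)$, where $\phi=(s+1)\gamma/2$ and $\alpha\ne0$ is constant.

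For $|y|<\gamma$ both sines are positive, and a $\lambda$-independent gauge replaces them by their geometric mean. The block then lies in $|\nu_j(z)|^2SU(2)$. In a block of size one, $AB\ne1$ forces $A=B$, so that $|M|=|\nu_j(z)|^2$. Hence $G$ is unitary in this gauge. We use this gauge for $K_j(z)$ from now on. It extends continuously to $|y|=\gamma$.

*Splitting.* At $y=\gamma$ the off-diagonal entries of the block $s=1$ vanish, and the summand $V_0$ decouples. Its entry is $M_{00}=(1-e^\lambda p^{j+2})(1-e^\lambda p^{-j})$. On the remaining summands, the quantities (16) coincide with those of

$$
K_j'(\lambda)=V_{j+1}(\lambda)\otimes V_{j-1}(\lambda),
$$

because $c_{j+1}+c_{j-1}=(p+p^{-1})c_j$ and the last quantity equals $|M_{00}|^4$ in both cases. Therefore

$$
K_j(\lambda+i\gamma)\cong V_0\oplus K_j'(\lambda), \tag{17}
$$

where on the summand $V_0$

$$
F=f_j:=a_{j+2}-a_j,\qquad h^K=h_{0,1}+f_j,\qquad J=-f_j'.
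$$

We call a carrier *irreducible* if $\Theta X=\zeta X$, with $X\ne0$ acting only on $K$, forces $\zeta=1$ and $X\propto1$. Elementary carriers are trivially irreducible. For a pair, the equation reads $XM=\zeta MX$. Nonzero off-diagonal entries relate the values of $X$ on all summands, and one nonzero diagonal entry then gives $\zeta=1$.

Such an entry exists for $K_1$, $K_3$, and $K'_j$, which have blocks of size one. For $K_2$ we have $c_2=0$ and $M_{ll}=1+|x|^2\zeta_l\ne0$. Thus $K_j'(\lambda)$ is irreducible, and so is $K_j(z)$ for $|y|<\gamma$.

### C. Thermal state with a carrier

For $X\in\mathcal B$, define

$$
\Omega^K(X)=\lim\frac{\operatorname{Tr}(Xe^{-\beta H^K})}{\operatorname{Tr}e^{-\beta H}},\qquad Z_K=\Omega^K(1),\qquad \omega^K=\Omega^K/Z_K,
$$

where both ends of the chain are sent to infinity. To see that the limit exists, let $H_0=H^K-h^K=H_-+H_+$ be the Hamiltonian of the two decoupled halves. Its Gibbs state $\omega_0$ exists by (G2), and by (G1)

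$$
\Omega^K(X)\propto\omega_0(X\Gamma),\qquad \Gamma=e^{-\beta H^K}e^{\beta H_0}. \tag{18}
$$

The functional $\Omega^K$ is holomorphic in $h^K$ and invariant under $\Theta$. For a unitary carrier, $\omega^K$ is a KMS state on a simple algebra and is therefore faithful.

We next show that

$$
\Omega^{K_1\otimes K_2}(1_{K_1}\otimes X)=Z_{K_1}\,\Omega^{K_2}(X) \tag{19}
$$

for every $X$ acting on $K_2$ and on sites to its right. In a finite chain, move both carriers to the left end, and then move $K_2$ back. The operator $X$ returns to itself. The Hamiltonian becomes $H^{K_2}$ plus the density $F$ of $K_1$, which acts at the far left end. By (G1) and (G2), the contribution of this boundary term factorizes in the limit. Taking $K_2$ trivial identifies the factor as $Z_{K_1}$.

In particular, $Z_{K_1\otimes K_2}=Z_{K_1}Z_{K_2}$, and $\omega^K$ restricts exactly to $\omega$ on the sites $n\ge1$. Equation (11) then gives

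$$
\omega^K(h_{n,n+1})=\omega(h_{0,1})\quad(n\ne0),\qquad \omega^K(h^K)=\omega(h_{0,1})+\omega^K(F). \tag{20}
$$

### D. Relaxation of a carrier

Let the carrier be unitary, and equip $\mathcal B$ with the inner product $\omega^K(X^\dagger Y)$. Let $\mathcal B_-$ be the algebra of $K$ and the sites to its left. Write $\mathsf E_+$ for the partial expectation over the right sites in the state $\omega_0$. By Eq. (18), the orthogonal projection onto $\mathcal B_-$ is

$$
\Pi X=\mathsf E_+(X\Gamma)\,\mathsf E_+(\Gamma)^{-1}. \tag{21}
$$

The inverse exists and is rapidly localized. Indeed, conjugation by $e^{\beta H_-/2}$ turns $\mathsf E_+(\Gamma)$ into the strictly positive operator $\mathsf E_+(\Gamma_{1/2}^\dagger\Gamma_{1/2})$, where $\Gamma_{1/2}=e^{-\beta H^K/2}e^{\beta H_0/2}$.

The relaxation is governed by the transfer operator $\mathcal R=\Pi\Theta$. Since $\Theta\mathcal B_-\supset\mathcal B_-$, we have $\Pi\Theta^n=\mathcal R^n\Pi$. Let $\epsilon_m(X)$ be the norm distance of $X$ from the operators that involve at most $m$ left sites. Let $\mathcal F\subset\mathcal B_-$ be the Banach space with norm

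$$
\|X\|_\xi=\|X\|+\sum_{m\ge0}\xi^m\epsilon_m(X).
$$

We have $\epsilon_m(\Theta X)=\epsilon_{m+1}(X)$. Equation (21) thus gives $\epsilon_m(\mathcal RX)\le C\epsilon_{m+1}(X)+\delta_m\|X\|$, where $C$ is independent of $\xi$ and $\delta_m$ decays faster than exponentially. Consequently,

$$
\|\mathcal RX\|_\xi\le(C/\xi)\|X\|_\xi+C'\|X\|.
$$

The unit ball of $\mathcal F$ is precompact in operator norm. By Hennion's theorem [21], this inequality and its iterates bound the essential spectral radius by $C/\xi$. We fix $\xi>2C$, which can be done uniformly for all our carriers. By (G1), $\mathcal R$ depends analytically on $G$ and $F$ as an operator on $\mathcal F$.

In the Hilbert norm, $\Theta$ is an isometry and $\Pi$ is an orthogonal projection. Any eigenvalue $\zeta$ of $\mathcal R$ with $|\zeta|\ge1$ therefore has $|\zeta|=1$ and no Jordan block, and its eigenvector satisfies $\Theta X=\zeta X$. Then $\epsilon_m(X)$ is independent of $m$, so it vanishes and $X$ acts only on $K$. We conclude:

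- For an irreducible carrier, $1$ is a simple eigenvalue, and the rest of the spectrum lies in a disk of radius less than one. Hence $\mathcal R^nX\to\omega^K(X)$ exponentially.
- For the split carrier (17), the same spectral gap holds, but the eigenvalue $1$ is double. Its spectral projection replaces $X$ by its mean on each of the two summands.

### E. Extensive charges

Let $L^2(\omega)$ be the completion of the chain algebra in the inner product $\langle a,b\rangle=\omega(a^\dagger b)$. Denote the shift by $T$, and the projection onto operators on sites $\le n$ by $\Pi_n$. We subtract mean values from densities and currents whenever we regard them as vectors.

Applied to the trivial carrier, Sec. IV D shows that $\Pi_{-n}a$ decays exponentially for rapidly localized $a$. The orthogonal complement of the constants is therefore the sum of the ranges of $\Pi_n-\Pi_{n-1}$. Translations identify all these ranges with one Hilbert space $\mathcal H$. For vectors with summable components $a^{(n)}\in\mathcal H$, we set

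$$
\hat a(k)=\sum_ne^{-ikn}a^{(n)},\qquad [a]=\hat a(0),\qquad
\langle\hat a(k),\hat b(k)\rangle=\sum_ne^{-ikn}\langle T^na,b\rangle. \tag{22}
$$

An observable $X$ of a unitary carrier defines a vector $\iota X\in L^2(\omega)$ by

$$
\langle a,\iota X\rangle=\omega^K\big((T^ma)^\dagger\,\Theta^mX\big),
$$

where $a$ is local and $m$ is so large that $T^ma$ lies on the sites $n\ge1$. By $\Theta$ invariance and Eq. (19), this is independent of $m$ and defines a contraction with $\iota\Theta=T\iota$. It is unchanged by gauge transformations. Moreover,

$$
\|\Pi_{-n}\iota X\|\le\|\mathcal R^n\Pi X\|. \tag{23}
$$

If $X\in\Theta\mathcal B_-$, as is the case for $F$ and $J$, then $\iota X$ lies in the range of $\Pi_1$. To see this, project $\Theta^mX$ onto the sites $n\ge1$ with the mirror image of Eq. (21). The result is within $o(1)$ of an operator on the sites $\le m+1$. Its translate by $T^{-m}$ converges to $\iota X$ as $m\to\infty$.

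For an irreducible carrier, the components of $\iota X$ thus decay exponentially, and we write $[X]=[\iota X]$. We also use the martingale decomposition [22]. If $\chi\in\mathcal F$ solves $(1-\mathcal R)\chi=\Pi X$, then $X+\Theta\chi-\chi$ is annihilated by $\Pi$. Its image under $\iota$ has a single component, so

$$
[X]=T^{-1}\iota(X+\Theta\chi-\chi). \tag{24}
$$

We now show that charges are additive. For a pair of carriers, split $F$ into the contributions of $\partial_z$ and $\partial_{z'}$. The second is the density of $V_{j'}(z')$ alone. By Eq. (19), its mean and its image under $\iota$ do not depend on the first factor. They are holomorphic in $z'$. Here $Z_j(z'):=Z_{V_j(z')}$ does not vanish, because $Z_j(z')Z_j(\bar z')>0$. The bound (23) is locally uniform, so the corresponding vector of $\mathcal H$ is holomorphic as well.

For the first contribution, exchange the two factors by a gauge $\Sigma$. The contribution then becomes the density of $V_j(z)$, up to a term $i(\sigma-\Theta\sigma)$ with $\sigma=\Sigma^{-1}\partial_z\Sigma$. This term has zero mean and does not contribute to $[F]$. Hence

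$$
[F]_{K_j(z)}=Q_j(z)+Q_j(\bar z),\qquad [F]_{K'_j(\lambda)}=Q_{j-1}(\lambda)+Q_{j+1}(\lambda), \tag{25}
$$

where $Q_1,Q_2,Q_3$ are holomorphic $\mathcal H$-valued functions on $|y|<\gamma$. On the real axis, $Q_j$ is the charge of $V_j(\lambda)$. Thus $Q_0=Q_4=0$, and $Q_1(0)=[h]$ with $h=h_{-1,0}$.

The means $\omega^K(F)$ are additive by the same argument. So are the means $\omega^K(J)$, which equal $\beta^{-1}\partial_\lambda\log Z_K$ for $\beta\ne0$ and $-\partial_\lambda\omega^K(F)$ for $\beta=0$.

## V. Derivation of the scaling function

### A. Thermodynamics

For $K=K_j(z)$, the functions $\log Z_K$, $\omega^K(F)$, and $\omega^K(J)$ are harmonic in the strip $|y|<\gamma$ by additivity. They are even in $y$, and bounded and continuous up to the boundary. The Poisson formula for the strip gives, for any such function $\psi$,

$$
\psi(\lambda)=2\,\mathsf s*\psi(\,\cdot+i\gamma). \tag{26}
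$$

At the boundary, Eq. (17) yields $Z_K=e^{-\beta f_j}+Z_{j-1}Z_{j+1}$. Set $Y_j=e^{\beta f_j}Z_{j-1}Z_{j+1}$, so that $\vartheta_j=1/(1+Y_j)$ is the probability of the summand $V_0$. Then

$$
\log Z_j=\mathsf s*\big[-\beta f_j+\log(1+Y_j)\big],\qquad \log Z_0=-\beta a_1,\qquad \log Z_4=\beta a_5.
$$

Substituting into the definition of $Y_j$ and using Eq. (8) gives Eq. (4).

Let $\Delta X$ be the mean of $X$ on $K_j'$ minus its mean on the summand $V_0$. Let $m_j$ be the mean of $F$ on $V_j(\lambda)$. Then

$$
m_j=\mathsf s*\big[f_j+(1-\vartheta_j)\Delta F\big],\qquad m_0=a_1,\qquad m_4=-a_5,\qquad \Delta F=m_{j-1}+m_{j+1}-f_j.
$$

The same substitution now produces Eq. (5) with source $\varepsilon$. For $J$, every $a_m$ is replaced by $-a_m'$. We obtain

$$
\Delta F=\varepsilon_j^{\rm dr}>0,\qquad \Delta J=-(\varepsilon')_j^{\rm dr}=v_j^{\rm eff}\Delta F. \tag{27}
$$

We also need the overlap of the charge with the energy. By Eq. (11), the sum of the operators $\Theta^nh_{1,2}$ telescopes to $H^K$, up to a distant copy of $F$. For an irreducible carrier that copy decorrelates, and $\langle[h],[F]\rangle$ is the connected correlation of $H^K$ with $F$ in $\omega^K$. By (G1) and (G2), this sum of local correlations converges uniformly in $z$, so it is continuous up to the boundary.

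At the boundary the state is a mixture of two components. On $V_0$ the density $F$ is a scalar. By Eq. (20), the mean energies of the components differ by exactly $\Delta F$. Therefore, as $z\to\lambda+i\gamma$,

$$
\langle[h],[F]_{K_j(z)}\rangle\longrightarrow(1-\vartheta_j)\langle[h],[F]_{K_j'}\rangle+\vartheta_j(1-\vartheta_j)(\varepsilon_j^{\rm dr})^2. \tag{28}
$$

### B. Ballistic limit

Put $\Phi_k(\kappa)=\widehat{h(\kappa/k)}(k)$. By Eq. (22),

$$
\sum_ne^{-i\kappa n/t}S(n,t)=\langle\Phi_k(\kappa),\hat h(k)\rangle,\qquad k=\kappa/t. \tag{29}
$$

Stationarity of $\omega$ gives $\|\Phi_k(\kappa)\|=\|\hat h(k)\|$, which is bounded. Every sequence $k\to0$ thus has a subsequence along which $\Phi_k$ converges weakly-$*$ in $L^\infty(\mathbb R;\mathcal H)$, to some $\Phi$.

The state $\omega^K$ is stationary under $H^K$, and $H^K$ acts as $H$ away from the carrier. For an irreducible unitary carrier, Eq. (12) therefore gives

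$$
\partial_\kappa\langle\Phi_k,\widehat{\iota F}(k)\rangle=-\frac{1-e^{-ik}}k\,\langle\Phi_k,\widehat{\iota J}(k)\rangle.
$$

The transforms of $\iota F$ and $\iota J$ are continuous in $k$. After integration, $\langle\Phi_k(\kappa),\widehat{\iota F}(k)\rangle$ converges for every $\kappa$, and its limit satisfies

$$
\langle\Phi(\kappa),[F]\rangle=\langle[h],[F]\rangle-i\int_0^\kappa\langle\Phi(\kappa'),[J]\rangle\,d\kappa'. \tag{30}
$$

The left side is understood at Lebesgue points of $\Phi$ and extended by continuity. It suffices to work at such points. Our goal is to compute $C_1(0,\kappa)$, where

$$
C_j(z,\kappa)=\langle\Phi(\kappa),Q_j(z)\rangle.
$$

### C. The slow mode

Equation (30) is not closed, since it contains the current. We now show that it closes at the boundary of the strip.

Fix $z_0=\lambda+i\gamma$. At $z_0$, the eigenvalue $1$ of $\mathcal R$ is double and isolated. For nearby $z$, let $\mathcal S_z$ be the rank-two spectral projection that continues its spectral projection. It preserves the mean $\omega^K$, and the zero-mean part of its range is one-dimensional.

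Take $F$ and $J$ with their means subtracted. At $z_0$, the vectors $\mathcal S\Pi F$ and $\mathcal S\Pi J$ are the same nonzero vector multiplied by $\Delta F$ and $\Delta J$, respectively. By Eq. (27), there is therefore a continuous function $v(z)$ with

$$
v(z_0)=v_j^{\rm eff}(\lambda),\qquad \mathcal S_z\Pi X_z=0,\qquad X_z:=J-v(z)F.
$$

The combination $X_z$ does not excite the slow mode. Consequently,

$$
\chi_z=(1-\mathcal R+\mathcal S_z)^{-1}\Pi X_z
$$

solves $(1-\mathcal R)\chi_z=\Pi X_z$ and is continuous in $\mathcal F$ up to $z_0$. By Eq. (24), the vectors $[X_z]$ stay bounded. They also converge weakly, because $\iota$ is a contraction whose matrix elements against local operators are continuous in $z$.

At $z_0$, the operator $X_{z_0}$ has zero mean on each summand. It is a scalar on $V_0$, so it vanishes there, and so does $\chi_{z_0}$. Only the summand $K_j'$ remains, with weight $1-\vartheta_j$. We have shown that

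$$
[J-v(z)F]_{K_j(z)}\ \rightharpoonup\ (1-\vartheta_j)\,[J-v_j^{\rm eff}F]_{K'_j(\lambda)},\qquad z\to z_0. \tag{31}
$$

This weak limit holds against every vector of $\mathcal H$, including $\Phi$. For that reason we never need to classify the conserved charges.

Define

$$
\psi_j(z,\kappa)=C_j(z,\kappa)+C_j(\bar z,\kappa),\qquad
g=\psi_j(z,\kappa)-(1-\vartheta_j)(C_{j-1}+C_{j+1})(\lambda,\kappa).
$$

By Eqs. (25), (30), and (31), the quantity $(\partial_\kappa+iv(z))g$ tends to zero boundedly, for almost every $\kappa$, as $z\to z_0$. The initial value of $g$ converges by Eq. (28). Integrating this ordinary differential equation shows that $\psi_j$ has the boundary value

$$
\psi_j(\lambda+i\gamma,\kappa)=(1-\vartheta_j)(C_{j-1}+C_{j+1})(\lambda,\kappa)+\eta_j(\lambda,\kappa), \tag{32}
$$

where

$$
\eta_j=\vartheta_j(1-\vartheta_j)(\varepsilon_j^{\rm dr})^2\,e^{-i\kappa v_j^{\rm eff}}.
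$$

### D. Reconstruction of the structure factor

For fixed $\kappa$, the function $\psi_j$ is harmonic in the strip, even in $y$, and continuous up to the boundary. To apply Eq. (26), we must control it at large $|\lambda|$.

The elementary carriers extend continuously to $\lambda=\pm\infty$ and remain irreducible there. Hence $Q_j(\lambda)$ is bounded on the real axis. By Eq. (32), $\psi_j$ is then bounded on the three lines $y=0,\pm\gamma$.

For the interior, write $y=\gamma\sin\varphi$. On each half of the strip, the unitary gate of $K_j(z)$ and its density $F$ are real analytic in

$$
(e^{-|\lambda|},\varphi)\in[0,1]\times[-\pi/2,\pi/2].
$$

The operator $1-\mathcal R+\omega^K(\cdot)1$ is Fredholm of index zero throughout this rectangle. It is invertible wherever $e^{-|\lambda|}\cos\varphi\ne0$. Near each point, its inverse is bounded by a constant divided by the modulus of an analytic finite-dimensional determinant.

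Łojasiewicz's inequality [23] states that if, on a compact box, the zeros of one real-analytic function are contained in those of another, then the first is bounded below in modulus by a constant times a power of the second. Together with Eq. (24), it gives

$$
|\psi_j(z,\kappa)|\le C\left(\frac{e^{|\lambda|}}{\gamma-|y|}\right)^N \tag{33}
$$

for some $C$ and $N$.

Let $d$ be the real or imaginary part of $\psi_j$ minus the Poisson integral of its boundary values. By odd reflection, $d$ extends to a harmonic function on the plane with $d(z+2i\gamma)=-d(z)$. The entire function $\partial_zd$ obeys a bound of the form (33). Its log-modulus is subharmonic, and the logarithm of the singular factor is locally integrable. Averaging over small disks therefore gives $|\partial_zd|\le Ce^{N'|\lambda|}$.

It follows that $\partial_zd$ is a Laurent polynomial in $e^{3z}$ with odd powers only. On the real axis it equals $\partial_\lambda d/2$, and $d$ is bounded there. The polynomial must vanish, and so $d=0$.

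Equation (26) thus applies to $\psi_j$. With Eq. (32), it gives the closed system

$$
C_j=\mathsf s*\big[\eta_j+(1-\vartheta_j)(C_{j-1}+C_{j+1})\big],\qquad C_0=C_4=0.
$$

This is a contraction on bounded functions. Transposing its Neumann series and comparing with Eq. (5), we find

$$
C_1(0,\kappa)=\sum_j\int d\lambda\;\mathsf s^{\rm dr}_j\,\eta_j=\sum_j\int d\lambda\;W_j\,e^{-i\kappa v_j^{\rm eff}}. \tag{34}
$$

The right side does not depend on the subsequence. Since $Q_1(0)=[h]$, Eq. (29) proves the theorem for $f(x)=e^{-i\kappa x}$.

A compactly supported Lipschitz function has an integrable Fourier transform, so dominated convergence extends Eq. (7) to all such functions. Finally, the Lieb–Robinson bound [24] and (G2) give $|S(n,t)|\le Ce^{-c|n|}$ for $|n|>v_0t$, with some finite $v_0$. The limiting measure is therefore supported in $[-v_0,v_0]$. A locally Lipschitz function of polynomial growth may be cut off outside this interval without changing either side of Eq. (7). This completes the proof.

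## VI. Discussion

We have obtained the ballistic energy profile of the quantum Volterra model at every temperature and shown that it is the same in all fragments. The result upgrades the infinite-temperature Drude weight of Ref. [2] to a full scaling function. It also establishes the prediction of Ref. [7] for the energy of the critical three-state Potts chain, up to the change of length unit that groups two Volterra sites into one Potts site.

The quasiparticles entered the derivation without Bethe equations. Their occupation is the probability that a splitting carrier is found in its trivial summand. Their velocity is the ratio of the jumps in mean current and mean density between the two summands. The one slow mode of the carrier fixes the motion of the corresponding charge, whatever other conservation laws the chain may have.

The convergence in Eq. (7) is against test functions. We have not proved a pointwise limit for $tS(xt,t)$ or determined how the front broadens. The nonlinear evolution of inhomogeneous states and the diffusion observed in the nonintegrable classical limit of Ref. [2] also remain outside the present argument.
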